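# On the Green function of linear evolution equations for a region with a rough boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Green function of a second order evolution equation with a δ-barrier of strength γ on the boundary of an arbitrary region of finite perimeter. We prove that the part connecting the two sides of the boundary has norm at most $C/\gamma$, with $C$ independent of the region, and we obtain its leading term in closed form.

## 1 Introduction

A Dirichlet wall can be modelled by a δ-potential whose strength γ tends to infinity. For point interactions and radial problems the perturbation series is geometric and the limit can be computed exactly [1, 2]. Krylov and Robnik [3] extended the summation to non-separable regions homeomorphic to a ball. They expressed the Dirichlet Green function through the inverse of the matrix of the free Green function on the boundary. Their derivation is formal and does not say how well a finite barrier separates the two sides.

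Much of this has since been made rigorous. Resolvent formulas are known for measure potentials [4] and abstract singular perturbations [5], and the limit of semibounded forms follows from monotone convergence [6]. Brasche and Demuth [7] and Ben Amor and Brasche [8] characterized when the resolvents converge at the optimal rate $1/\gamma$. In our setting their condition requires the boundary flux of Dirichlet solutions to have a square integrable density. First order expansions for the related Robin problem are known on smooth and Lipschitz domains [9, 10].

For rougher boundaries, David, Decio, Engelstein, Filoche, Mayboroda and Michetti [11] obtained two-sided bounds for the Robin Green function. They assume corkscrew, Harnack chain and doubling conditions, and their constants depend on these. In their pre-fractal setting the deficit of the total flux is governed by a sum of squares of harmonic measure.

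The rate $1/\gamma$ does fail in general, already for the cardioid (see Section 3). One might therefore expect a rough barrier also to leak more than a smooth one. We show that it does not. Let $G_\gamma$ be the Green operator with the barrier on the boundary of Ω, and let σ be the surface measure. We prove that

$$\|1_{\Omega^c}G_\gamma 1_\Omega\|\le \frac C\gamma,\qquad \lim_{\gamma\to\infty}\gamma\,(G_\gamma f,g)=\int k(G_\infty f)\,k(G_\infty^*g)\,d\sigma .$$

Here $f$ is supported in Ω, $g$ is supported outside, and $k$ is a generalized conormal derivative. The only assumption on Ω is finite perimeter, which is what makes the surface δ-function a finite measure. The constant $C$ depends on no feature of Ω, not even its perimeter. To our knowledge both statements are new. The second gives the term that follows the Krylov–Robnik formula across the boundary, even when the flux densities are not square integrable.

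We treat second order operators, not necessarily self-adjoint, with Hölder continuous leading coefficients. We make no claim for the arbitrary operators considered formally in [3].

The main external tool is the monotonicity formula of Alt, Caffarelli and Friedman [12], in the parabolic form initiated by Caffarelli [13] and extended to variable coefficients in [14]. Its use to bound a gradient at a zero is standard in free boundary theory. We use it to estimate the Wronskian of two solutions uniformly in the potential.

## 2 Series summation and strong coupling limit

Let $d\ge2$ and let all functions be real. We consider $(\partial_t-\mathcal L)\Psi=0$ in $\mathbb R^d$ with

$$\mathcal L=\operatorname{div}A\nabla+b\cdot\nabla+c .$$

The matrix $A\ge\lambda>0$ is symmetric, bounded and uniformly Hölder continuous. The field $b$ is bounded and Lipschitz, and $c$ is bounded. Fix the Laplace variable $E\ge1+\|c\|_\infty+\|b\|_\infty^2/(2\lambda)$. Then

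$$a_E(u,\varphi)=\int\big[A\nabla u\cdot\nabla\varphi-(b\cdot\nabla u)\varphi+(E-c)u\varphi\big]dx$$

is coercive on $H^1=H^1(\mathbb R^d)$. Unless stated otherwise, $C$ depends only on $d$, $E$ and the bounds on the coefficients. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the product and norm of $L^2(\mathbb R^d)$.

Let Ω be a measurable set whose perimeter measure $\sigma=|D1_\Omega|$ is finite, and let $S$ be multiplication by $1_\Omega$. We use the following standard facts [15, 16].

- The measure σ is singular to Lebesgue measure and vanishes on sets of zero capacity.
- Outside a set of zero capacity, every point is a Lebesgue point of a given $u\in H^1$. We always use this representative. A sequence converging in $H^1$ has a subsequence converging outside such a set.
- At σ-almost every $z$, as $\delta\to0$, the sets $\Omega_\delta=(\Omega-z)/\delta$ converge in $L^1_{loc}$ to a half-space $\Pi=\{x\cdot\nu>0\}$. Their perimeter measures $\sigma_\delta$ converge vaguely to the area measure $\delta_\Sigma$ of $\Sigma=\partial\Pi$.

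Thus $Q=H^1\cap L^2(\sigma)$ is a Hilbert space. Truncation, cut-off and mollification show that $C_c^\infty$ is dense in it. By density, for bounded Lipschitz fields $X$ and $u,v\in Q$,

$$\Big|\int_\Omega\operatorname{div}(Xuv)\,dx\Big|\le\|X\|_\infty\int|uv|\,d\sigma. \tag{1}$$

The Green operator with the barrier is defined by $G_\gamma f=u\in Q$, where

$$a_E(u,\varphi)+\gamma\int u\varphi\,d\sigma=(f,\varphi)\qquad(\varphi\in Q). \tag{2}$$

We define $G_\infty$ in the same way on $Q_0=\{u\in H^1:u=0\ \sigma\text{-a.e.}\}$. The free Green operator is $G^0:H^{-1}\to H^1$.

**Summation.** This step adapts the standard arguments of [5, 6]. The trace $\tau:Q\subset H^1\to L^2(\sigma)$ is closed, densely defined and has dense range. Choose an orthonormal basis $\{e_\kappa\}$ of $L^2(\sigma)$ whose span is a core for $\tau^*$, and put $\ell_\kappa=\tau^*e_\kappa\in H^{-1}$. If τ is bounded, as for a compact Lipschitz boundary, every basis qualifies. Since $\tau^{**}=\tau$, the sum $\sum_\kappa\langle\ell_\kappa,u\rangle^2$ equals $\int u^2d\sigma$ on $Q$ and is infinite off $Q$.

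Replace the boundary term in (2) by $\gamma\sum_{\kappa\le N}\langle\ell_\kappa,u\rangle\langle\ell_\kappa,\varphi\rangle$. Solving for the $N$ numbers $\gamma\langle\ell_\kappa,u\rangle$ gives

$$G_{\gamma,N}f=G^0f-\sum_{\kappa,\kappa'\le N}G^0\ell_\kappa\,\big[(\gamma^{-1}+\mathcal G)^{-1}\big]_{\kappa\kappa'}\langle\ell_{\kappa'},G^0f\rangle , \tag{3}$$

where $\mathcal G_{\kappa\kappa'}=\langle\ell_\kappa,G^0\ell_{\kappa'}\rangle$ is an $N\times N$ matrix. Up to the sign convention for γ, this is the truncated formula of [3]. By coercivity the symmetric part of $\mathcal G$ is positive definite. So (3) also makes sense for $\gamma=\infty$, where it imposes the constraints $\langle\ell_\kappa,u\rangle=0$. Put $G_{\gamma,\infty}=G_\gamma$. We claim that

$$G_{\gamma_n,N_n}f\to G_\gamma f\ \text{ in }H^1\qquad\text{if }\gamma_n\to\gamma\in(0,\infty],\ N_n\to\infty. \tag{4}$$

The functions $u_n$ on the left are bounded in $H^1$, and their boundary energies are bounded. Let $u$ be a weak limit point. If $\gamma<\infty$, the vectors $(\langle\ell_\kappa,u_n\rangle)_{\kappa\le N_n}$ converge weakly in $\ell^2$, so $u\in Q$ and (2) holds. If $\gamma=\infty$, all $\langle\ell_\kappa,u\rangle$ vanish, and testing with $Q_0$ gives $u=G_\infty f$. In both cases the total energy $(f,u_n)$ converges to that of $u$. Its bulk and boundary parts are lower semicontinuous, so $a_E(u_n,u_n)\to a_E(u,u)$, and (4) follows. The same proof applies to the adjoints.

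**The gradient at a zero.** We use the localized parabolic theorem of Matevosyan and Petrosyan [14], in the following special case. Let $A(0)=I$ and $\mathcal C=B_1\times(-1,0]$. Let $w_\pm\ge0$ be continuous in $\mathcal C$ and satisfy, weakly,

$$w_+w_-=0,\qquad(\operatorname{div}A\nabla-\partial_t)w_\pm\ge-1 .$$

Let ζ be a fixed smooth cut-off, equal to 1 on $B_{1/2}$ and supported in $B_{3/4}$, and let Γ be the Gaussian heat kernel. Then for small $r$

$$\prod_\pm\frac1{r^2}\int_{-r^2}^0\!\int|\nabla(\zeta w_\pm)|^2\,\Gamma(x,-t)\,dx\,dt\le C\Big(1+\sum_\pm\|w_\pm\|^2_{L^2(\mathcal C)}\Big)^2 . \tag{5}$$

Suppose that $(\operatorname{div}A\nabla-\partial_t)w$ is bounded in $\mathcal C$ and that $w(0,0)=0$. Suppose also that the positive and negative parts of $w$ satisfy

$$w^\pm\le M_\pm,\qquad(\operatorname{div}A\nabla-\partial_t)w^\pm\ge-M_\pm .$$

Then

$$|\nabla w(0,0)|^2\le C M_+M_- . \tag{6}$$

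Indeed, a linear change of variables and a fixed dilation reduce the claim to $A(0)=I$. By interior $C^{1+\alpha,(1+\alpha)/2}$ regularity [17], $w(rx,r^2t)/r$ converges locally uniformly, with its gradient, to $p\cdot x$, where $p=\nabla w(0,0)$. Apply (5) to $w^\pm/M_\pm$. By Fatou's lemma, the lower limit of the left side as $r\to0$ is at least $|p|^4/(2M_+M_-)^2$. This proves (6).

**A Wronskian inequality.** Let $V\ge0$ be bounded and continuous. Put

$$H_0=-\operatorname{div}A\nabla,\qquad H=H_0+V,\qquad P_t=e^{-tH_0},\qquad P^V_t=e^{-tH},$$

and $W(u,v)=v\nabla u-u\nabla v$. Recall that $|P_t^Vh|\le P_t^V|h|\le P_t|h|$. Our aim is the estimate

$$\int V\,|W(u,v)|\,dx\le C\|f\|\,\|g\|,\qquad u=(H+1)^{-1}f,\quad v=(H+1)^{-1}g, \tag{7}$$

with $C$ independent of $V$.

Take $\varphi,\psi\in L^2$, a time $0<s\le1$ and a point $z$, and set

$$h=(P_s^V\psi)(z)\,\varphi-(P_s^V\varphi)(z)\,\psi,\qquad w(\cdot,r)=P_r^Vh .$$

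Then $w(z,s)=0$ and $\nabla w(z,s)=W(P_s^V\varphi,P_s^V\psi)(z)$. Since $V\ge0$, both $w^+$ and $w^-$ are subsolutions of the equation without potential.

On $B(z,\sqrt s/2)\times(3s/4,s]$, Moser's Harnack inequality [17] gives $|w|\le P_r|h|\le CP_t|h|(z)$ for every $t\in[2s,4s]$. Rescaling this cylinder to $\mathcal C$ does not increase the Hölder norm of $A$. Hence (6) gives the pointwise bound

$$|W(P_s^V\varphi,P_s^V\psi)|\le\frac C{\sqrt s}\Big(P_s^V|\psi|\;P_t|\varphi|+P_s^V|\varphi|\;P_t|\psi|\Big),\qquad 2s\le t\le4s. \tag{8}$$

Write $t=\theta-s$ and average over $\theta\in[3s,5s]$. Multiply by $V$ and integrate over $x$ and $s\in(0,1)$. All terms are nonnegative, so we may enlarge the range of integration:

$$I(\varphi,\psi):=\int_0^1\!\!\int V|W(P_s^V\varphi,P_s^V\psi)|\,dx\,ds\le C\int_0^\infty\!\frac{d\theta}{\theta^{3/2}}\int_0^\theta\!\Big[(VP_s^V|\psi|,P_{\theta-s}|\varphi|)+(\varphi\leftrightarrow\psi)\Big]ds .$$

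By Duhamel's formula and self-adjointness, each of the two inner integrals equals $((P_\theta-P_\theta^V)|\varphi|,|\psi|)$. This removes the explicit factor $V$. Since $\int_0^\infty\theta^{-3/2}(1-e^{-\theta\xi})\,d\theta=2\sqrt{\pi\xi}$, the spectral theorem gives, for $\varphi\in H^1$,

$$I(\varphi,\psi)\le C\big((H^{1/2}-H_0^{1/2})|\varphi|,|\psi|\big)\le C\|H^{1/2}\varphi\|\,\|\psi\| . \tag{9}$$

The last step uses $\|H_0^{1/2}|\varphi|\|\le\|H^{1/2}|\varphi|\|=\|H^{1/2}\varphi\|$.

The map $W:H^1\times H^1\to L^1$ is bounded and bilinear. Differentiating $e^{-2s}W(P_s^Vu,P_s^Vv)$ in $s$, we obtain

$$W(u,v)=\int_0^\infty e^{-2s}\big[W(P_s^Vf,P_s^Vv)+W(P_s^Vu,P_s^Vg)\big]ds .$$

The left side of (7) is therefore at most

$$\sum_{n\ge0}e^{-2n}\big[I(P_n^Vv,P_n^Vf)+I(P_n^Vu,P_n^Vg)\big].$$

Now (7) follows from (9), since $\|H^{1/2}u\|\le\|f\|$ and $\|H^{1/2}v\|\le\|g\|$.

For a bounded Lipschitz function χ, test the equation for $u$ with $\chi v$ and that for $v$ with $\chi u$. Subtraction gives

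$$-\big([\chi,(H+1)^{-1}]f,g\big)=\int\chi\,(vf-ug)\,dx=\int A\nabla\chi\cdot W(u,v)\,dx . \tag{10}$$

By (7), this commutator has norm at most $C/\gamma$ whenever $\gamma|\nabla\chi|\le V$.

**The uniform bound.** We first take $b=c=0$ and $E=1$. In this case we write $a$ for $a_E$ and $R_\gamma$ for $G_\gamma$. With an even nonnegative mollifier $\eta_\varepsilon$, put

$$\chi_\varepsilon=1_\Omega*\eta_\varepsilon,\qquad\rho_\varepsilon=\sigma*\eta_\varepsilon,\qquad R_\gamma^\varepsilon=(H_0+\gamma\rho_\varepsilon+1)^{-1}.$$

Since $|\nabla\chi_\varepsilon|\le\rho_\varepsilon$, we have $\|[\chi_\varepsilon,R^\varepsilon_\gamma]\|\le C/\gamma$.

Let $\varepsilon\to0$ with γ fixed. The functions $u^\varepsilon=R_\gamma^\varepsilon f$ are bounded in $H^1$, and $\int\rho_\varepsilon(u^\varepsilon)^2dx$ is bounded. By Jensen's inequality, $u^\varepsilon*\eta_\varepsilon$ is bounded in $Q$. Along a subsequence it converges weakly in $Q$ to some $u$, which is also the weak $H^1$ limit of $u^\varepsilon$. For $\varphi\in C_c^\infty$,

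$$\int\rho_\varepsilon u^\varepsilon\varphi\,dx=\int\varphi\,(u^\varepsilon*\eta_\varepsilon)\,d\sigma+O(\varepsilon)\to\int u\varphi\,d\sigma .$$

Thus $u=R_\gamma f$, and $R_\gamma^\varepsilon f\to R_\gamma f$ weakly in $H^1$. In particular $R_\gamma$ preserves positivity. Since $\chi_\varepsilon\to S$ strongly as operators,

$$\|[S,R_\gamma]\|\le C/\gamma . \tag{11}$$

By (4), $R_\infty$ commutes with $S$. The range of $R_\infty$ is dense in $Q_0$, and on this range $\nabla(Su)=S\nabla u$. Hence $S$ maps $Q_0$ into itself.

Let $H^1_\Omega$ denote the $H^1$ functions that vanish a.e. off Ω. They vanish σ-a.e., because $\Omega^c$ has density $1/2$ at σ-almost every point. The same holds with Ω and $\Omega^c$ exchanged. Therefore

$$Q_0=H^1_\Omega\oplus H^1_{\Omega^c}. \tag{12}$$

So, for general $\mathcal L$ too, $G_\infty$ is the direct sum of the two Dirichlet Green operators with these form domains. For a bounded open set with continuous boundary, $H^1_\Omega$ is the usual space $H^1_0(\Omega)$.

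**The leading term: lower bound.** For $0\le f\in L^2$ put $u_\gamma=R_\gamma f$. By (2) and (4), the positive measures $\gamma u_\gamma\sigma$ converge vaguely to

$$\omega_f=f-u_\infty+\operatorname{div}A\nabla u_\infty .$$

This is a positive Radon measure in $H^{-1}$, so it acts on $H^1$ by integration. Write $\omega_f=k_f\sigma+\omega_f^s$, with $\omega_f^s$ singular to σ. Equivalently, $k_f=k(u_\infty)$, where

$$k(u):=\frac{d(\operatorname{div}A\nabla u)}{d\sigma} \tag{13}$$

is a Radon–Nikodym derivative. For $u$ supported on one side of a smooth boundary, $k(u)$ is the conormal derivative into that side. Splitting $f$ into its positive and negative parts extends $k_f$ linearly to $L^2$, with $|k_f|\le k_{|f|}$.

For $\psi\in L^2(\sigma)$, let $T_\gamma\psi\in Q$ solve

$$a(T_\gamma\psi,\varphi)+\gamma\int(T_\gamma\psi-\psi)\varphi\,d\sigma=0\qquad(\varphi\in Q).$$

The operator $T_\gamma$ is a positivity preserving contraction of $L^2(\sigma)$. For $\psi\in C_c^\infty$, testing with $T_\gamma\psi-\psi$ gives $\gamma\int(T_\gamma\psi-\psi)^2d\sigma\le a(\psi,\psi)$. Hence $T_\gamma\to1$ strongly in $L^2(\sigma)$.

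The difference $u_\gamma-u_\infty$ solves (2) with source $\omega_f$. Let $f\ge0$ and $\psi=\min(k_f,M)$. Since $\psi\sigma\le\omega_f$, the weak maximum principle gives

$$\gamma(u_\gamma-u_\infty)\ge T_\gamma\psi\ge0. \tag{14}$$

Let also $g\ge0$ and $v_\gamma=R_\gamma g$. We have $a(u_\gamma-u_\infty,v_\infty)=0$, so

$$(u_\gamma-u_\infty,g)=\int(u_\gamma-u_\infty)\,d\omega_g\ge\gamma^{-1}\int T_\gamma\psi\,\min(k_g,M)\,d\sigma .$$

Letting first γ and then $M$ tend to infinity, we find

$$\liminf_{\gamma\to\infty}\gamma\,((R_\gamma-R_\infty)f,g)\ge\int k_fk_g\,d\sigma\qquad(f,g\ge0). \tag{15}$$

We need one more consequence of (14). The positive measures $(\gamma u_\gamma-T_\gamma\psi)\sigma$ converge vaguely to $\omega_f-\psi\sigma$. For every compact set $Z'$ this gives

$$\limsup_{\gamma\to\infty}\int_{Z'}|\gamma u_\gamma-k_f|\,d\sigma\le\omega_f^s(Z')+2\int_{Z'}(k_f-\psi)\,d\sigma .$$

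Let $M\to\infty$, and let $Z'$ shrink to a compact set $Z$ with $\omega_f^s(Z)=0$. We obtain

$$\int_{\operatorname{dist}(y,Z)\le R/\gamma}|\gamma u_\gamma-k_f|\,d\sigma\to0\qquad\text{for every }R. \tag{16}$$

**The leading term: upper bound.** Now let $f,g\ge0$ be bounded and in $L^2$, with $f=0$ off Ω and $g=0$ on Ω. In this step constants may depend on $f$ and $g$. We first show that the flux through the barrier cannot concentrate on small sets.

Put $u^\varepsilon=R^\varepsilon_\gamma f$ and $v^\varepsilon=R^\varepsilon_\gamma g$. For a point $z$, apply (6) to the time-independent function $w=v^\varepsilon(z)u^\varepsilon-u^\varepsilon(z)v^\varepsilon$. We may take $M_+=v^\varepsilon(z)\|f\|_\infty$ and $M_-=u^\varepsilon(z)\|g\|_\infty$. The result is

$$|W(u^\varepsilon,v^\varepsilon)|^2\le Cu^\varepsilon v^\varepsilon .$$

The resolvent identity and $R^\varepsilon_{\gamma/2}f\ge R^\varepsilon_\gamma f$ give

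$$\frac\gamma2\int\rho_\varepsilon u^\varepsilon v^\varepsilon dx\le\big((R^\varepsilon_{\gamma/2}-R^\varepsilon_\gamma)f,g\big)\le(R^\varepsilon_{\gamma/2}f,g).$$

As $\varepsilon\to0$, the right side tends to $(R_{\gamma/2}f,g)$, which is at most $C/\gamma$ by (11).

Let φ be a constant plus a $C_c^\infty$ function, and use (10) with $\chi=\chi_\varepsilon\varphi$:

$$\int\chi_\varepsilon\big[\varphi(v^\varepsilon f-u^\varepsilon g)-A\nabla\varphi\cdot W(u^\varepsilon,v^\varepsilon)\big]dx=\int\varphi\,A\nabla\chi_\varepsilon\cdot W(u^\varepsilon,v^\varepsilon)\,dx .$$

By Cauchy–Schwarz and the last two bounds, the limit of the right side is at most $C\gamma^{-1}\|\varphi\|_{L^2(\sigma)}$ in absolute value. Hence there are functions $j_\gamma$ with

$$\gamma\int_\Omega\big[\varphi v_\gamma f-A\nabla\varphi\cdot W(u_\gamma,v_\gamma)\big]dx=\int\varphi j_\gamma\,d\sigma,\qquad\|j_\gamma\|_{L^2(\sigma)}\le C. \tag{17}$$

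The choice $\varphi=1$ gives $\gamma(R_\gamma f,g)=\int j_\gamma\,d\sigma$.

Choose a compact set $Z$ of zero measure for $\omega_f^s$ and $\omega_g^s$, such that $\sigma(B(z,r))\le C_Zr^{d-1}$ for all $z\in Z$ and $r>0$. We can make $\sigma(Z^c)$ as small as we wish.

Put $\delta=1/\gamma$. Fix a radial $0\le\phi\in C_c^\infty$ with integral 1 over hyperplanes through the origin, and set

$$K_\delta h(z)=\delta^{1-d}\int\phi\Big(\frac{y-z}\delta\Big)h(y)\,d\sigma(y).$$

A ball of radius $r$ that meets $Z$ has measure at most $C_Z(2r)^{d-1}$. So $K_\delta1_Z$ is uniformly bounded, and by Schur's test so is $K_\delta:L^2(\sigma)\to L^2(Z,\sigma)$. By the blow-up property and Lebesgue differentiation, $K_\delta1_Z\to1_Z$ σ-a.e. Hence

$$\int_ZK_\delta j_\gamma\,d\sigma=\int j_\gamma K_\delta1_Z\,d\sigma=\int_Zj_\gamma\,d\sigma+o(1). \tag{18}$$

Take any sequence $\gamma\to\infty$. By (16) and Fubini's theorem, it has a subsequence along which, for σ-a.e. $z\in Z$ and all $R$,

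$$\delta^{1-d}\int_{B(z,R\delta)}\big(|\gamma u_\gamma-k_f|+|\gamma v_\gamma-k_g|\big)d\sigma\to0 .$$

Fix such a point $z$ which is also a blow-up point and a Lebesgue point of $k_f$ and $k_g$. Put

$$U(x)=\gamma u_\gamma(z+\delta x),\qquad U'(x)=\gamma v_\gamma(z+\delta x),\qquad A_\delta(x)=A(z+\delta x).$$

Then $U\ge0$ and

$$\operatorname{div}A_\delta\nabla U=U\sigma_\delta+\delta^2U-\delta f(z+\delta\,\cdot),\qquad U\sigma_\delta\to k_f(z)\,\delta_\Sigma\ \text{ vaguely}. \tag{19}$$

To get compactness, let $0\le q\in H^1_0(B_{4R})$ solve $(-\operatorname{div}A_\delta\nabla+\delta^2)q=U\sigma_\delta$. The masses of the right sides are bounded. Testing with the bounded solution for the source 1 shows that $q$ is bounded in $L^1$.

The function $U+q\ge0$ solves an equation with a bounded source. The elliptic Harnack inequality [18] then gives, for $R\ge1$,

$$\sup_{B_R}U\le C_{R,z}\,m,\qquad m=1+\|U\|_{L^1(B_1)} .$$

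By Caccioppoli's inequality, $U/m$ is bounded in $H^1_{loc}$. Along a further subsequence, $1/m\to\vartheta\in[0,1]$ and $U/m$ converges weakly to some $U_*\ge0$ with

$$\operatorname{div}A(z)\nabla U_*=\vartheta k_f(z)\,\delta_\Sigma,\qquad\|U_*\|_{L^1(B_1)}=1-\vartheta .$$

Let $\beta=\nu\cdot A(z)\nu$. The function $U_*-\vartheta k_f(z)|x\cdot\nu|/(2\beta)$ solves the homogeneous equation and is bounded below by $-C|x|$. By Liouville's theorem it is affine. Positivity of $U_*$ then forces

$$U_*=U_*(0)+p_+(x\cdot\nu)^++p_-(x\cdot\nu)^-,\qquad p_\pm\ge0,\qquad\beta(p_++p_-)=\vartheta k_f(z).$$

By (1), we have $-\int_{\Omega_\delta}\nu\cdot\nabla(\phi U)\,dx\le\int\phi U\,d\sigma_\delta$. Dividing by $m$ and passing to the limit gives $U_*(0)\le\vartheta k_f(z)$. If $\vartheta=0$, then $U_*=0$, which contradicts its $L^1$ norm. Hence $m$ stays bounded.

So $U$ itself has subsequential limits of the above form. Their value $U_0$ on Σ and their slope $p_+$ satisfy

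$$0\le U_0\le k_f(z),\qquad0\le\beta p_+\le k_f(z).$$

The same holds for $U'$, with $U_0'$, $p_+'$ and $k_g(z)$. Rescaling (17) gives

$$K_\delta j_\gamma(z)=\int_{\Omega_\delta}\big[\delta\,\phi\,U'f(z+\delta x)-A_\delta\nabla\phi\cdot W(U,U')\big]dx .$$

Along these subsequences $U$ and $U'$ converge strongly in $L^2_{loc}$, and their gradients converge weakly. On Π the limiting Wronskian is the constant vector $(U_0'p_+-U_0p_+')\nu$. Therefore

$$K_\delta j_\gamma(z)\to\beta\,(U_0'p_+-U_0p'_+)\le k_f(z)k_g(z).$$

We have shown that $\limsup K_\delta j_\gamma\le k_fk_g$ a.e. on $Z$. These functions are bounded in $L^2(Z,\sigma)$, hence uniformly integrable. From (17) and (18),

$$\limsup_{\gamma\to\infty}\gamma(R_\gamma f,g)\le\int k_fk_g\,d\sigma+C\sigma(Z^c)^{1/2}.$$

Let $\sigma(Z^c)\to0$ and compare with (15), where now $(R_\infty f,g)=0$. This proves

$$\lim_{\gamma\to\infty}\gamma(R_\gamma f,g)=\int k_fk_g\,d\sigma . \tag{20}$$

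By (11) and (15), $\int|k_fk_g|\,d\sigma\le C\|f\|\|g\|$ for all $f\in L^2(\Omega)$ and $g\in L^2(\Omega^c)$, with $C$ independent of $f$ and $g$. Linearity, density and (11) extend (20) to all such pairs.

**Lower order terms.** For general $\mathcal L$ and $f,g\in L^2$, put $u=G_\gamma f$ and $v=G_\gamma^*g$. Then $u=R_\gamma f_\gamma$ and $v=R_\gamma g_\gamma$, where

$$f_\gamma=f+b\cdot\nabla u+(c+1-E)u,\qquad g_\gamma=g-\operatorname{div}(bv)+(c+1-E)v .$$

Substitution gives

$$([S,G_\gamma]f,g)=([S,R_\gamma]f_\gamma,g_\gamma)+\int_\Omega\operatorname{div}(buv)\,dx . \tag{21}$$

Coercivity gives $\|f_\gamma\|^2+\gamma\int u^2d\sigma\le C\|f\|^2$, and likewise for $g_\gamma$ and $v$. By (1) and (11), the right side of (21) is at most $C\|f\|\|g\|/\gamma$ in absolute value.

Finally, let $f\in L^2(\Omega)$ and $g\in L^2(\Omega^c)$. By (4), $\gamma\int u^2d\sigma=(f,u)-a_E(u,u)\to0$, so the last term in (21) is $o(1/\gamma)$. Also, $f_\gamma$ and $g_\gamma$ converge in $L^2$. By (12) their limits satisfy $f_\infty\in L^2(\Omega)$ and $g_\infty\in L^2(\Omega^c)$, with $R_\infty f_\infty=G_\infty f$ and $R_\infty g_\infty=G^*_\infty g$. In view of (11), we may replace $f_\gamma,g_\gamma$ by these limits in (21) and apply (20). This completes the proof of our main result.

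**Theorem.** *Let $\mathcal L$ and $E$ be as above, and let $\Omega\subset\mathbb R^d$ be any set of finite perimeter. As $N\to\infty$, formula (3) converges to $G_\gamma$. As $\gamma,N\to\infty$ in any manner, it converges to the direct sum $G_\infty$ of the two Dirichlet Green operators determined by (12). Both limits are strong. Moreover:*

*(a) For every $\gamma>0$, with $C$ independent of Ω and γ,*

$$\|1_{\Omega^c}G_\gamma1_\Omega\|+\|1_\Omega G_\gamma1_{\Omega^c}\|\le\frac C\gamma . \tag{22}$$

*(b) For $f\in L^2(\Omega)$ and $g\in L^2(\Omega^c)$, with $k$ defined by (13),*

$$(G_\gamma f,g)=\frac1\gamma\int k(G_\infty f)\,k(G_\infty^*g)\,d\sigma+o\Big(\frac1\gamma\Big)\qquad(\gamma\to\infty). \tag{23}$$

*The integral converges absolutely and is bounded by $C\|f\|\|g\|$.*

## 3 Discussion

Formula (23) can be checked in a separable case. Let $\mathcal L=\Delta$, $E=1$, and let Ω be a disc of radius ρ. In the trigonometric basis, $\mathcal G$ is diagonal with entries $\rho I_m(\rho)K_m(\rho)$, where $I_m$ and $K_m$ are modified Bessel functions. For $r<\rho<r'$, formula (3) gives the $m$-th radial component

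$$\frac{I_m(r)K_m(r')}{1+\gamma\rho I_m(\rho)K_m(\rho)}=\frac1{\gamma\rho}\,\frac{I_m(r)}{I_m(\rho)}\,\frac{K_m(r')}{K_m(\rho)}+O(\gamma^{-2}).$$

The leading term is the boundary integral of the product of the interior and exterior Poisson kernels, as (23) asserts. It is nonzero, so the power of γ in (22) is optimal.

The theorem cannot be deduced from a bound on $\|G_\gamma-G_\infty\|$, because that norm need not be $O(1/\gamma)$. Keep $\mathcal L=\Delta$ and $E=1$. Let Ω be the cardioid, the image of the unit disc under $w\mapsto w+w^2/2$, and take a nonzero $0\le f\in C_c^\infty(\Omega)$. Hopf's lemma, applied in the disc, gives $k_f\ge c_0/|1+w|$ with $c_0>0$. Since $d\sigma=|1+w|\,|dw|$, we have $\int k_f^2\,d\sigma=\infty$. By (15),

$$\gamma\,((G_\gamma-G_\infty)f,f)\to\infty .$$

Thus a single cusp spoils the first order term on one side of the boundary. Across the boundary, that term exists for every set of finite perimeter.

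The bound (22) carries over to propagators. Let $b=0$, and let $H_\gamma$ be the self-adjoint operator with $G_\gamma=(H_\gamma+E)^{-1}$. Then

$$[S,(H_\gamma-z)^{-1}]=B\,[S,G_\gamma]\,B,\qquad B=(H_\gamma+E)(H_\gamma-z)^{-1}.$$

On the rays $z=-E+re^{\pm i\pi/4}$ we have $\|B\|\le\sqrt2$. Cauchy's formula gives $\|[S,e^{-tH_\gamma}]\|\le Ce^{Et}/(\gamma t)$. For $\mathcal L=\Delta$ we may rescale to $t=1$, since $C$ does not depend on Ω. This yields

$$\|1_{\Omega^c}e^{-tH_\gamma}1_\Omega\|\le\frac{C_d}{\gamma\sqrt t}\qquad(t>0).$$

For the Schrödinger group $\mathcal U_t=e^{-itH_\gamma}$, the derivative of $\mathcal U_{t-s}G_\gamma SG_\gamma\mathcal U_s$ in $s$ is $i\,\mathcal U_{t-s}[S,G_\gamma]\mathcal U_s$. Integrating and using the Leibniz rule for commutators, we get $\|[S,G_\gamma\mathcal U_tG_\gamma]\|\le C(1+|t|)/\gamma$. If $\mathcal L=\Delta$, Ω is open and $\psi\in C_c^\infty(\Omega)$, it follows that

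$$\|1_{\Omega^c}\,\mathcal U_t\psi\|^2\le C_d\,\frac{(1+|t|)^2}{\gamma^2}\,\|(1-\Delta)^2\psi\|^2 .$$

The probability of escape in a fixed time is therefore $O(\gamma^{-2})$, however rough the wall is.

Non-uniform barriers, also considered in [3], are covered by the same proof of (22). One may replace σ by any finite measure $\mu\ge\sigma$ that vanishes on sets of zero capacity, since (1) and the inequality $|\nabla\chi_\varepsilon|\le\mu*\eta_\varepsilon$ remain true. This includes integrable weights $h\ge1$ and additional barriers on slits or cracks. The constant $C$ is unchanged.
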